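\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}

\title[Dirichlet problem for operators of arbitrary order]
{Parabolic BMO and heat kernel estimates for the Dirichlet problem for pseudo-differential operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a strongly elliptic system of pseudo-differential operators of order $\gamma\in(0,\infty)$, and let $A_\Omega$ be its realization under the condition $u=0$ outside $\Omega$. For bounded $C^1$ domains, and more generally for sufficiently flat open sets, we obtain a parabolic BMO-$L_\infty$ estimate and deduce
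$$
\|u_t\|_{L_q(L_p)}+\|A_\Omega u\|_{L_q(L_p)}\le N\|u_t+c(t)A_\Omega u\|_{L_q(L_p)}
$$
for all $p,q\in(1,\infty)$ on finite time intervals, with zero initial data and $c(t)$ merely measurable. We also prove a Poisson bound with boundary decay for the heat kernel of $A_\Omega$. No maximum principle, symmetry or parity is used, and $(-\Delta)^s$ is covered for every $s>0$. If $\gamma<1$, the symbol has to take values in a sector of half-angle less than $\pi\gamma/2$. An example shows that this angle cannot be enlarged.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\gamma<2$ the parabolic Dirichlet problem
\begin{equation}\label{intro eq}
u_t+Au=f\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ outside }\Omega,\qquad u(0,\cdot)=0,
\end{equation}
with $A=(-\Delta)^{\gamma/2}$ is well understood. Its semigroup is positive and is dominated by the semigroup on $\R^d$. It therefore acts on every $L_p(\Omega)$, and one has
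\begin{equation}\label{intro mr}
\|u_t\|_{L_p((0,T)\times\Omega)}+\|Au\|_{L_p((0,T)\times\Omega)}\le N\|f\|_{L_p((0,T)\times\Omega)},\qquad 1<p<\infty .
\end{equation}
Positivity is lost when $\gamma>2$, and in general also for complex symbols and for systems. For differential operators one can use local boundary estimates and parameter-ellipticity instead. For nonlocal operators it has remained unclear what should take their place, even for $(-\Delta)^s$ with non-integer $s>1$ in a smooth domain.

The purpose of this article is to prove \eqref{intro mr} in all orders. Let $A$ have a matrix-valued symbol $\psi$ of order $\gamma$, which may depend smoothly on $x$. Suppose that the numerical range of $\psi$ lies in
\begin{equation}\label{intro sector}
\{\zeta:\ |\arg\zeta|\le\theta,\ |\zeta|\ge\nu|\xi|^\gamma\},\qquad \theta<\frac\pi2\min(1,\gamma).
\end{equation}
For $\gamma\ge1$ this is just strong ellipticity. Let $\Omega$ be a bounded $C^1$ domain or a sufficiently flat Reifenberg set. We show that, for large $\lambda$,
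\begin{equation}\label{intro bmo}
\|I_\Omega(A+\lambda)u\|_{BMO(\R^{d+1})}\le N\|u_t+c(t)(A+\lambda)u\|_{L_\infty(\R\times\Omega)},
\end{equation}
where $c(t)$ is a complex measurable coefficient. Interpolation and duality then give \eqref{intro mr}, together with its weighted $L_q(L_p)$ version.

Admissible operators include $(-\Delta)^s$ for all $s>0$, the fractional Lam\'e system, and nonsymmetric stable-like operators. They are discussed in Section \ref{sec appl}, where we also show that the $L_p$ theory can fail if $\gamma<1$ and $\theta>\pi\gamma/2$.

Our estimates also give pointwise information. With $d_x$ the distance from $x$ to $\R^d\setminus\Omega$, the heat kernel of \eqref{intro eq} satisfies
\begin{equation}\label{intro hk}
|K_t(x,y)|\le N\Big(1\wedge\frac{d_x}{t^{1/\gamma}}\Big)^{\kappa}\Big(1\wedge\frac{d_y}{t^{1/\gamma}}\Big)^{\kappa}\frac{t}{(t^{1/\gamma}+|x-y|)^{d+\gamma}},\qquad 0<t\le T.
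\end{equation}
In a bounded $C^1$ domain every $\kappa\in(0,\gamma/2-\theta/\pi)$ is allowed.

We now describe the closest earlier results.
For symmetric Markov generators, \eqref{intro mr} follows from Lamberton's theorem \cite{La}. Grubb \cite{G18} combined this with her elliptic theory \cite{G14,G15} to obtain optimal regularity for symmetric stable operators in smooth domains. Abels and Grubb \cite{AG} treated even symbols of order $\gamma<2$ with H\"older dependence on $x$, by perturbation from symmetric translation invariant operators. Weighted Sobolev theories for stable operators are due to Choi, Kim and Ryu \cite{CKR} and to Dong and Ryu \cite{DR}. For $(-\Delta)^{\gamma/2}$ with $\gamma<2$ in $C^{1,1}$ sets, Chen, Kim and Song \cite{CKS} proved \eqref{intro hk} with $\kappa=\gamma/2$ and a matching lower bound. All these parabolic results concern scalar operators of order less than two. In higher order the elliptic theory is available \cite{Es,G15}, but the maximum principle fails \cite{AJS}. Arguments which use only $L_2$ decay estimates and the Sobolev embedding reach a restricted range of $p$ in high dimensions; see \cite{Ha} for a recent nonlocal instance. We know of no earlier proof of \eqref{intro mr} for all $p$, or of \eqref{intro hk}, for nonlocal operators of order $\gamma>2$ or for general strongly elliptic nonlocal systems.

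Our method comes from the work of I.~Kim, K.-H.~Kim and S.~Lim \cite{KKL} on the whole space. They showed that a parabolic BMO-$L_\infty$ estimate needs only an $L_2$ bound and three integrated conditions on the kernel. They derived these conditions from a single type of estimate, an $L_2$ bound for the kernel multiplied by $|x|^{d/2+\delta}$. Positivity plays no part in this scheme. In \cite{KKL} the weighted bound comes from Parseval's identity, which is not available in a domain. We obtain it, with $\delta=\gamma/2$, from weighted energy inequalities and a boundary decay estimate. Three further devices are borrowed. Conjugating by a weight is Davies' method \cite{Da}, used here with polynomial weights. The support preserving multipliers of Lemma \ref{lem half} go back to Vishik and Eskin \cite{Es}. The passage from a half-space to a flat set is a compactness argument of the kind used in \cite{AL,BW}.

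We close with some notation. Points of $\R^d$, $d\ge1$, are written $x=(x',x^d)$, and $\R^d_+=\{x^d>0\}$, $\jb{x}=(1+|x|^2)^{1/2}$. The Fourier transform is $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. Functions take values in $\C^m$, and functions on $\Omega$ are extended by zero. By $\|\cdot\|$ and $(\cdot,\cdot)$ we mean the norm and the inner product of $L_2(\R^d)$; the latter also denotes the duality of the Sobolev spaces $H^{-s}$ and $H^s$ on $\R^d$. For $l\ge0$, the space $H^{s,l}$ has the norm $\|v\|_{s,l}=\|\jb{\xi}^s\jb{\xi'}^l\hat v\|$. Throughout,
$$
a:=\frac\gamma2,\qquad \sigma:=\frac{d+\gamma}2,\qquad \rho(x):=\jb{x}^{-\sigma}\in L_2(\R^d).
$$

\section{Main results}

Fix $\gamma>0$. To have a class which is closed under taking adjoints, we let the symbol depend on two space variables:
$$
Au(x)=(2\pi)^{-d}\int_{\R^d}\int_{\R^d}e^{i(x-y)\cdot\xi}\psi(x,y,\xi)u(y)\,dy\,d\xi,\qquad u\in C_c^\infty(\R^d).
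$$
The adjoint $A^*$ corresponds to $\psi(y,x,\xi)^*$.

\begin{assumption}\label{as symbol}
The $m\times m$ matrix $\psi(x,y,\xi)$ is smooth for $\xi\ne0$, and
$$
|D^i_{x,y}D^j_\xi\psi(x,y,\xi)|\le K_{ij}|\xi|^{\gamma-j},\qquad i,j=0,1,2,\dots
$$
There are $\nu\in(0,1]$ and $0\le\theta<\frac\pi2\min(1,\gamma)$ such that, for all $x$, $\xi\neq0$ and unit vectors $e\in\C^m$, the number $\zeta=\psi(x,x,\xi)e\cdot\bar e$ satisfies
$$
|\arg\zeta|\le\theta,\qquad |\zeta|\ge\nu|\xi|^\gamma .
$$
\end{assumption}

We call $d,m,\gamma,\nu,\theta$ and the $K_{ij}$ \emph{the data}. The set $\Omega\subset\R^d$ is open and may be unbounded.

\begin{assumption}[$\varepsilon,R$]\label{as flat}
Here $R\in(0,1]$. For every $x_0\in\partial\Omega$ and $r\in(0,R]$ there is a unit vector $e\in\R^d$ such that
$$
B_r(x_0)\cap\{(x-x_0)\cdot e>\varepsilon r\}\subset B_r(x_0)\cap\Omega\subset\{(x-x_0)\cdot e>-\varepsilon r\}.
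$$
\end{assumption}

A bounded $C^1$ domain satisfies this for every $\varepsilon>0$, with $R$ depending on $\varepsilon$.

Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^a$, and put
$$
D(A_\Omega)=\{u\in V:(Au)|_\Omega\in L_2(\Omega)\},\qquad A_\Omega u=(Au)|_\Omega .
$$
By Lemma \ref{lem conj} below, $A_\Omega$ is the operator of the closed sectorial form $(Au,v)$ on $V$. Hence $(A_\Omega)^*=(A^*)_\Omega$, and $e^{-zA_\Omega}$ is holomorphic on $L_2(\Omega)$ for $|\arg z|<\pi/2-\theta$.

Fix $0\le\phi<\pi/2-\theta$ and a measurable function $c:\R\to\C$ with
$$
\nu\le|c(t)|\le\nu^{-1},\qquad|\arg c(t)|\le\phi,
$$
and set $z(t,s)=\int_s^tc(\tau)\,d\tau$. The space $BMO(\R^{d+1})$ is defined by the mean oscillations over the cylinders
$$
Q_r(t_0,x_0)=(t_0-r^\gamma,t_0+r^\gamma)\times B_r(x_0).
$$

\begin{thm}\label{thm mr}
Let Assumption \ref{as symbol} hold. There is $\varepsilon>0$, depending only on the data, such that the following statements are true under Assumption \ref{as flat} $(\varepsilon,R)$.

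(i) For $1<p<\infty$, $e^{-zA_\Omega}$ extends from $L_2\cap L_p$ to a strongly continuous holomorphic semigroup on $L_p(\Omega)$. We denote its generator by $-A_{\Omega,p}$.

(ii) There are $\lambda$ and $N$, depending only on the data, $R$ and $\phi$, with the following property. If $B=A_\Omega+\lambda$, $f\in(L_2\cap L_\infty)(\R\times\Omega)$ and $u(t)=\int_{-\infty}^te^{-z(t,s)B}f(s)\,ds$, then
$$
\|Bu\|_{BMO(\R^{d+1})}\le N\|f\|_{L_\infty(\R\times\Omega)}.
$$

(iii) Let $p,q\in(1,\infty)$ and $T<\infty$, let $w$ be a Muckenhoupt $A_q$ weight on $\R$, and put $\mathbb L=L_q((0,T),w\,dt;L_p(\Omega))$. For each $f\in\mathbb L$ the problem
$$
u_t+c(t)A_{\Omega,p}u=f,\qquad u(0)=0,
$$
has a unique solution with $u,u_t,A_{\Omega,p}u\in\mathbb L$, and
$$
\|u\|_{\mathbb L}+\|u_t\|_{\mathbb L}+\|A_{\Omega,p}u\|_{\mathbb L}\le N\|f\|_{\mathbb L}.
$$
Here $N$ depends only on the data, $R,\phi,p,q,T$ and $[w]_{A_q}$.
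\end{thm}

For the pointwise estimate we fix $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa<\frac\gamma2-\frac\theta\pi
\end{equation}
and write $\omega_r(x)=(1\wedge d_x/r)^\kappa$ and $\kappa'=\kappa\wedge1$.

\begin{thm}\label{thm hk}
Let Assumption \ref{as symbol} and \eqref{kappa} hold. There is $\varepsilon>0$, depending only on the data and $\kappa$, such that under Assumption \ref{as flat} $(\varepsilon,R)$ the operator $e^{-zA_\Omega}$ has a continuous kernel $K_z$. For $|\arg z|\le\phi$ and $r=|z|^{1/\gamma}>0$,
$$
|K_z(x,y)|\le Ne^{N|z|}\,\omega_r(x)\,\omega_r(y)\,r^{-d}\Big(1+\frac{|x-y|}r\Big)^{-d-\gamma},
$$
where $N$ depends only on the data, $\kappa$, $R$ and $\phi$.
\end{thm}

\begin{remark}
The flatness required in Theorem \ref{thm mr} does not depend on $p$ or $q$. On the other hand, our symbols are smooth in $x$, unlike those of \cite{AG}. Time enters only through the scalar $c(t)$, unlike in \cite{KKL,DR}. We do not treat the endpoint $\kappa=\gamma/2-\theta/\pi$.
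\end{remark}

The theorems are proved in Sections \ref{sec mr} and \ref{sec hk}.

\section{Some fundamental estimates}

The goal of this section is Corollary \ref{cor L2}, a weighted $L_2$ estimate of the heat kernel. Assumption \ref{as symbol} is in force throughout.

We often rescale. If $0<r\le1$ and $U(x)=u(x_0+rx)$, then $r^\gamma(Au)(x_0+r\,\cdot)$ is the result of applying to $U$ the operator with symbol
\begin{equation}\label{rescale}
r^\gamma\psi(x_0+rx,x_0+ry,\xi/r).
\end{equation}
This symbol satisfies Assumption \ref{as symbol} with the same data, and even with $r^iK_{ij}$ in place of $K_{ij}$. The data are also unchanged by rotations.

We use the following standard facts about the classes $S^\mu=S^\mu_{1,0}$ with bounds uniform in $x$; see \cite[Section 18.1]{Ho}. An amplitude of order $\mu$ supported in $|x-y|\le1$ defines an operator with symbol in $S^\mu$, and this symbol equals the restriction of the amplitude to $x=y$ modulo $S^{\mu-1}$. Such an operator maps $H^s$ to $H^{s-\mu}$. If it is elliptic, it satisfies interior estimates with a gain of $\mu$ derivatives. If it is strongly elliptic, it satisfies G\aa rding's inequality.

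Call a smooth function $W>0$ an \emph{admissible weight} if
\begin{equation}\label{adm}
|D^jW|\le N_jW\quad(j\ge1),\qquad \frac{W(x)}{W(y)}\le N_0\Big(1+\frac{\rho(x)+\rho(y)}{\rho(x-y)}\Big).
\end{equation}
We need only the bounded weights $1$, $\rho$ and
$$
W_L(x):=\rho(x/L)/\rho(x),\qquad L\ge1 .
$$
Note that $W_L$ is comparable to $(\jb{x}\wedge L)^\sigma$. Since $\jb{x}^\sigma\le N(\jb{y}^\sigma+\jb{x-y}^\sigma)$, these weights are admissible, with constants independent of $L$.

\begin{lemma}\label{lem conj}
(i) Away from the diagonal, $A$ has a kernel $k$ with $|k(x,y)|\le N|x-y|^{-d-\gamma}$. Moreover $A=A_1+A_2$, where $A_1$ is an elliptic operator with symbol in $S^\gamma$ and kernel supported in $|x-y|\le1$, and the kernel $k_2$ of $A_2$ satisfies
\begin{equation}\label{k2}
|D^j_{x,y}k_2(x,y)|\le N_j\,\rho(x-y)^2,\qquad j\ge0 .
\end{equation}

(ii) If $W$ is admissible, then $WAW^{-1}=A+E$, where $E$ is bounded from $H^{s,l}$ to $H^{s+1-\gamma,l}$ for all $s\in\R$ and $l\ge0$.

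(iii) If $\phi_1<\pi/2-\theta$, then for $|\vartheta|\le\phi_1$ and $v\in H^a$,
$$
\Re\, e^{i\vartheta}((A+E)v,v)\ge N^{-1}\|v\|_{H^a}^2-N\|v\|^2 .
$$
\end{lemma}

\begin{proof}
Decompose $\psi$ dyadically in $\xi$ and integrate by parts. For any $M$, the $j$-th derivatives of the kernel of the piece $|\xi|\sim2^n$ are bounded by
$$
N2^{n(d+\gamma)}(1+2^n)^j(1+2^n|x-y|)^{-M}.
$$
Summing over $n\in\mathbf Z$ gives the bound for $k$. It also gives \eqref{k2} for $k$ in the region $|x-y|\ge1/2$, and everywhere for the sum over $n\le1$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and let $A_1$ have the amplitude $\chi(x-y)(1-\chi(\xi))\psi$. Then (i) follows.

The amplitude of $WA_1W^{-1}-A_1$ is that of $A_1$ multiplied by $W(x)/W(y)-1$. This factor vanishes for $x=y$, and all its derivatives are bounded for $|x-y|\le1$. So the operator has a symbol in $S^{\gamma-1}$. Its iterated commutators with $D_1,\dots,D_{d-1}$ do too. Hence it has the mapping property in (ii) for integer $l$, and by interpolation for all $l\geq0$.

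By \eqref{adm} and \eqref{k2}, each derivative of the kernel of $WA_2W^{-1}$ is bounded by a multiple of
$$
\rho(x-y)^2+\rho(x-y)\big(\rho(x)+\rho(y)\big).
$$
The first term is an integrable convolution kernel and the second is a Hilbert--Schmidt kernel. Thus $WA_2W^{-1}$, and likewise $A_2$, maps $H^{-M}$ to $H^M$ for every $M$. This proves (ii).

Finally, $\Re(e^{i\vartheta}\psi(x,x,\xi)e\cdot\bar e)\ge\nu\cos(\theta+\phi_1)|\xi|^\gamma$ for unit vectors $e$. Therefore (iii) is G\aa rding's inequality for $A_1$ with a perturbation of lower order.
\end{proof}

The next lemma holds for every open set.

\begin{lemma}\label{lem energy}
If $W$ is a bounded admissible weight and $u\in D(A_\Omega)$, then
\begin{equation}\label{cacc}
\|Wu\|_{H^a}\le N\big(\|Wu\|+\|WA_\Omega u\|\big),
\end{equation}
where $N$ depends only on the data and the constants in \eqref{adm}. If $f\in L_2(\Omega)$, $|\arg z|\le\phi$ and $k\ge0$, then
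\begin{equation}\label{wsg}
\|\rho A_\Omega^ke^{-zA_\Omega}f\|\le N|z|^{-k}e^{N|z|}\|\rho f\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $W^2u\in V$, we have
\begin{equation}\label{test}
(WA_\Omega u,Wu)=(Au,W^2u)=((A+E)Wu,Wu),
\end{equation}
and \eqref{cacc} follows from Lemma \ref{lem conj}(iii).

Take $\phi<\phi_1<\pi/2-\theta$ and $|\vartheta|\le\phi_1$, and let $u(t)=\exp(-te^{i\vartheta}A_\Omega)f$. By \eqref{test} with $W=\rho$,
$$
\frac d{dt}\|\rho u\|^2=-2\Re\,e^{i\vartheta}((A+E)\rho u,\rho u)\le N\|\rho u\|^2 .
$$
This gives \eqref{wsg} for $k=0$ and $|\arg z|\le\phi_1$. Cauchy's formula gives it for $k\ge1$ in the smaller sector.
\end{proof}

We turn to the half-space. This is the only place where the restriction $\theta<\pi\gamma/2$ is used.

\begin{lemma}\label{lem half}
Suppose that $\psi=\psi(\xi)$, let $E$ correspond to $W=\rho$, and let \eqref{kappa} hold. There are $n_0$ and $N$, depending only on the data and $\kappa$, with the following property. If $v_0,\dots,v_{n_0}\in H^a$ vanish for $x^d<0$ and
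$$
(A+E)v_k=v_{k+1}\quad\text{in }\R^d_+,\qquad 0\le k<n_0,
$$
then $|v_0(x)|\le N|x^d|^\kappa\sum_{k}\|v_k\|_{H^a}$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $0\le s<1/2-\theta/\pi$ and $l\ge0$. Suppose that $v\in H^a$ vanishes for $x^d<0$, and that $(1+A)v=g$ in $\R^d_+$ with $g\in H^{s-a,l}$. We claim that
\begin{equation}\label{onestep}
\|v\|_{s+a,l}\le N\|g\|_{s-a,l}.
\end{equation}
For $\delta>0$ set $\Lambda=\jb{\xi'}+i\xi^d$ and
$$
\mu_\delta(\xi)=\Big(\frac{\jb{\xi'}}{1+\delta\jb{\xi'}}\Big)^{2l}\Big(\frac1{\delta+\Lambda^{-1}}\Big)^{2s}.
$$
We have $\Re\Lambda>0$ for $\Im\xi^d\le0$. So $\mu_\delta$ is bounded and holomorphic in $\xi^d$ in the lower half-plane, and $|\arg\mu_\delta|\le\pi s$. For real $\xi$ we have $|\mu_\delta|\le\jb{\xi'}^{2l}\jb{\xi}^{2s}$, and $|\mu_\delta|$ tends to this bound as $\delta\to0$.

By the Paley--Wiener theorem, $\mu_\delta(D)v\in H^a$ vanishes for $x^d<0$. After translation and mollification it is an $H^a$-limit of functions in $C_c^\infty(\R^d_+)$, so it may be used as a test function. This gives
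$$
\int\big((1+\psi)\hat v\cdot\overline{\hat v}\big)\,\overline{\mu_\delta}\,d\xi=\int\big(\hat g\cdot\overline{\hat v}\big)\,\overline{\mu_\delta}\,d\xi .
$$
The integrand on the left has argument at most $\theta+\pi s<\pi/2$ in absolute value. Its modulus is at least $N^{-1}\jb{\xi}^\gamma|\mu_\delta||\hat v|^2$. Taking real parts and using the Cauchy--Schwarz inequality, we get
$$
\int\jb{\xi}^\gamma|\mu_\delta||\hat v|^2d\xi\le N\int\jb{\xi}^{-\gamma}|\mu_\delta||\hat g|^2d\xi .
$$
Now \eqref{onestep} follows from Fatou's lemma.

{\bf Step 2.} By \eqref{kappa} we can fix $s\in(0,1/2-\theta/\pi)$ with $a+s-\kappa>1/2$. Put $\eta=1\wedge\gamma$. Suppose that $v_k,v_{k+1}\in H^{s'+a-\eta,l}$ for some $s'\in[0,s]$. Then
$$
g:=v_{k+1}+v_k-Ev_k\in H^{s'-a,l}
$$
by Lemma \ref{lem conj}(ii), and Step 1 gives $v_k\in H^{s'+a,l}$ with the corresponding estimate.

We start from $H^{a,0}$ and apply this repeatedly, discarding the last function of the list each time. Finitely many applications raise the first index to $a+s$. Since $H^{a+s,l}\subset H^{a+s-\eta,l+\eta}$, each further application raises the second index by $\eta$. Hence, if $n_0$ is large, $v_0\in H^{a+s,l}$ for some $l>(d-1)/2$. For such $l$,
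$$
\int\jb{\xi}^{2(\kappa-a-s)}\jb{\xi'}^{-2l}d\xi<\infty,\qquad\text{so}\qquad
\int\jb{\xi}^\kappa|\hat v_0|\,d\xi\le N\sum_k\|v_k\|_{H^a}.
$$
Thus $v_0$ is of class $C^\kappa$ on $\R^d$. As it vanishes for $x^d<0$, Taylor's formula gives the assertion.
\end{proof}

To measure a function at scale $r$ around $x_0$, tails included, we put
$$
[u]_{r,x_0}=r^{-d/2}\Big\|\rho\Big(\frac{\cdot-x_0}r\Big)u\Big\|,\qquad
M_r(u,x_0)=\sum_{k=0}^nr^{k\gamma}[A_\Omega^ku]_{r,x_0}.
$$
The integer $n$ is fixed in the next lemma. These quantities are invariant under the rescaling \eqref{rescale}. Moreover,
\begin{equation}\label{compare}
[u]_{br,x_0}\le b^{-d/2}[u]_{r,x_0}\quad(0<b\le1),\qquad [u]_{r,x}\le N[u]_{r,x_0}\quad(|x-x_0|\le r).
\end{equation}

\begin{lemma}\label{lem decay}
Let \eqref{kappa} hold. There are an integer $n>(d/2+1)/\gamma$ and numbers $b,\varepsilon\in(0,1)$, depending only on the data and $\kappa$, such that under Assumption \ref{as flat} $(\varepsilon,R)$,
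$$
M_{br}(u,x_0)\le b^\kappa M_r(u,x_0)
$$
for all $x_0\in\partial\Omega$, $0<r\le\varepsilon^{1/2}R$ and $u\in D(A_\Omega^n)$.
\end{lemma}

\begin{proof}
Fix $\kappa_1\in(\kappa,a-\theta/\pi)$, and let $n_0$ be given by Lemma \ref{lem half} for $\kappa_1$. Choose $n_1$ with $n_1\gamma>d/2+1+\kappa_1$, and set $n=n_0+n_1$. The number $b$ will be specified at the end.

Suppose that no $\varepsilon$ works for this $b$. After rescaling and rotating, we find $\varepsilon_j\to0$, symbols $\psi_j$ with the same data, operators $A^j$, sets $\Omega_j$ and functions $u^j$ such that
$$
M_1(u^j,0)=1,\qquad M_b(u^j,0)>b^\kappa,\qquad |D_{x,y}\psi_j|\le K_{10}\,\varepsilon_j^{1/2}|\xi|^\gamma .
$$
By Assumption \ref{as flat} at the radius $\varepsilon_j^{-1/2}r$, within the ball of radius $\varepsilon_j^{-1/2}$ the set $\Omega_j$ contains $\{x^d>\varepsilon_j^{1/2}\}$ and is contained in $\{x^d>-\varepsilon_j^{1/2}\}$.

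Write $u^j_k=(A^j_{\Omega_j})^ku^j$. By \eqref{cacc}, $\|\rho u_k^j\|_{H^a}\le N$ for $k<n$. We pass to a subsequence along which, for $k<n$, $\rho u_k^j\to v_k$ weakly in $H^a$ and strongly in $L_2(B_1)$. By the Arzel\`a--Ascoli theorem we may also assume that $\psi_j$ converges locally uniformly to a symbol $\psi(\xi)$ with the same data. Let $A$ be its operator. Clearly $v_k=0$ for $x^d<0$.

Let $\varphi\in C_c^\infty(\R^d_+)$ and $k<n-1$. For large $j$,
$$
(u_k^j,(A^j)^*(\rho\varphi))=(\rho u^j_{k+1},\varphi).
$$
The functions $(A^j)^*(\rho\varphi)$ converge pointwise to $A^*(\rho\varphi)$. By Lemma \ref{lem conj}(i) they are bounded by $N(\varphi)\rho^2$. Hence
$$
\rho^{-1}(A^j)^*(\rho\varphi)\to\rho^{-1}A^*(\rho\varphi)\quad\text{in }L_2,
$$
and in the limit $(A+E)v_k=v_{k+1}$ in $\R^d_+$. Lemma \ref{lem half} now gives $|v_k(x)|\le N|x|^{\kappa_1}$ for $k<n_1$.

For $|x|\ge1$ we have $b^{-d}\rho(x/b)^2\le Nb^\gamma\rho(x)^2$. Since $2\kappa_1<\gamma$, it follows that, for $k<n_1$,
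$$
\limsup_{j\to\infty}\,[u_k^j]_{b,0}^2\le Nb^{-d}\int_{B_1}|x|^{2\kappa_1}\rho(x/b)^2dx+Nb^\gamma\le Nb^{2\kappa_1}.
$$
For $n_1\le k\le n$, \eqref{compare} gives $b^{k\gamma}[u_k^j]_{b,0}\le b^{k\gamma-d/2}\le b^{\kappa_1}$. Altogether,
$$
b^\kappa\le\limsup_{j\to\infty}M_b(u^j,0)\le N_*b^{\kappa_1},
$$
where $N_*$ depends only on the data and $\kappa_1$. We get a contradiction by choosing $b$ with $N_*b^{\kappa_1}<b^\kappa$.
\end{proof}

From now on Assumption \ref{as flat} holds with the $\varepsilon$ of Lemma \ref{lem decay}, and constants may depend on $R$.

\begin{lemma}\label{lem point}
Each $u\in D(A_\Omega^n)$ has a continuous representative vanishing outside $\Omega$. For $0<r\le1$, $x\in\R^d$ and $|x-\tilde x|\le r$,
$$
|u(x)|\le N\omega_r(x)M_r(u,x),\qquad |u(x)-u(\tilde x)|\le N\Big(\frac{|x-\tilde x|}r\Big)^{\kappa'}M_r(u,x).
$$
\end{lemma}

\begin{proof}
First, if $B_\delta(x)\subset\Omega$ and $\delta\le1$, then
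\begin{equation}\label{interior}
\sup_{B_{\delta/2}(x)}\big(|u|+\delta|Du|\big)\le NM_\delta(u,x).
\end{equation}
To see this, rescale to $\delta=1$, $x=0$, and put $u_k=A_\Omega^ku$. In $B_1$ we have $A_1u_k=u_{k+1}-A_2u_k$. By \eqref{k2} and the Cauchy--Schwarz inequality, every derivative of $A_2u_k$ is bounded in $B_1$ by $N\|\rho u_k\|$. Applying the interior estimate for $A_1$ to $u_{n-1},\dots,u_0$ in turn, we bound $u$ in $H^{n\gamma}(B_{2/3})$ by $NM_1(u,0)$. Since $n\gamma>d/2+1$, \eqref{interior} follows.

Next let $x\in\Omega$ and $\delta=d_x\wedge r$. We claim that
\begin{equation}\label{Mdelta}
M_\delta(u,x)\le N(\delta/r)^\kappa M_r(u,x).
\end{equation}
This is trivial if $\delta=r$. Otherwise choose $x_0\in\partial\Omega$ with $|x-x_0|=\delta$. Iterating Lemma \ref{lem decay} and using \eqref{compare}, we get $M_\delta(u,x_0)\le N(\delta/r)^\kappa M_r(u,x_0)$. By \eqref{compare} we may replace $x_0$ by $x$ on both sides.

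The first assertion follows from \eqref{interior} and \eqref{Mdelta}. For the second, let $h=|x-\tilde x|$ and $\delta=d_x\wedge r$. If $h\ge\delta/2$, we apply the first assertion at $x$ and at $\tilde x$. If $h<\delta/2$, then \eqref{interior} and \eqref{Mdelta} give the bound $N(h/\delta)(\delta/r)^\kappa M_r(u,x)$, and $(h/\delta)(\delta/r)^\kappa\le(h/r)^{\kappa'}$.
\end{proof}

The following corollary is our substitute for the weighted Parseval estimates of \cite[Section 5]{KKL}.

\begin{corollary}\label{cor L2}
Let $|\arg z|\le\phi$, $k\ge0$ and $r=(1\wedge|z|)^{1/\gamma}$. The operator $A_\Omega^ke^{-zA_\Omega}$ has a continuous kernel $K_z^{(k)}(x,y)$. With $\rho_{r,x}=\rho((\cdot-x)/r)$,
\begin{equation}\label{KL2}
\big\|K_z^{(k)}(x,\cdot)/\rho_{r,x}\big\|\le Ne^{N|z|}r^{-k\gamma-d/2}\,\omega_r(x),
\end{equation}
and for $|x-\tilde x|\le r$,
\begin{equation}\label{KL2h}
\big\|\big(K_z^{(k)}(x,\cdot)-K_z^{(k)}(\tilde x,\cdot)\big)/\rho_{r,x}\big\|\le Ne^{N|z|}r^{-k\gamma-d/2}\Big(\frac{|x-\tilde x|}r\Big)^{\kappa'}.
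\end{equation}
The same estimates hold with the two variables of the kernel interchanged.
\end{corollary}

\begin{proof}
Let $u=A_\Omega^ke^{-zA_\Omega}f$. The rescaled form of \eqref{wsg} gives
$$
M_r(u,x)\le Ne^{N|z|}r^{-k\gamma-d/2}\|\rho_{r,x}f\|.
$$
By Lemma \ref{lem point} and the Riesz representation theorem, the functionals $f\mapsto u(x)$ and $f\mapsto u(x)-u(\tilde x)$ are given by kernels which satisfy \eqref{KL2} and \eqref{KL2h}. The same applies to $A^*$ and $\bar z$. Write $A_\Omega^ke^{-zA_\Omega}$ as the product of $A_\Omega^ke^{-zA_\Omega/2}$ and $e^{-zA_\Omega/2}$. Its kernel is then an inner product of two such kernels, one for $A$ and one for $A^*$. It is jointly continuous and represents the functionals of both operators.
\end{proof}

\section{Proof of Theorem \ref{thm mr}}\label{sec mr}

Take $\kappa=(a-\theta/\pi)/2$ in the previous section, and fix $\theta<\theta_1<\pi/2-\phi$. By Lemma \ref{lem conj}(iii), for large $\lambda$ the operator $B=A_\Omega+\lambda$ is invertible and has numerical range in $\{|\arg\zeta|\le\theta_1\}$.

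Let $G_z^{(k)}$ be the kernel of $B^ke^{-zB}$, where $k=0,1,2$ and $|\arg z|\le\phi$. We increase $\lambda$ so that $e^{-\lambda\Re z}$ absorbs the exponential factors in Corollary \ref{cor L2}, as well as the powers of $|z|$ which arise for $|z|\ge1$. Since $\rho(x)\jb{x}^{\gamma/4}\in L_2$, the Cauchy--Schwarz inequality gives
\begin{align}
\int|G_z^{(k)}(x,y)|\Big(1+\frac{|x-y|}{|z|^{1/\gamma}}\Big)^{\gamma/4}dy&\le N|z|^{-k}e^{-|z|},\label{G1}\\
\int|G_z^{(1)}(x,y)-G_z^{(1)}(\tilde x,y)|\,dy&\le N|z|^{-1}\Big(\frac{|x-\tilde x|}{|z|^{1/\gamma}}\Big)^{\kappa'}.\label{G2}
\end{align}
For $|x-\tilde x|>(1\wedge|z|)^{1/\gamma}$, \eqref{G2} is a consequence of \eqref{G1}. Both bounds also hold with the variables interchanged. By Schur's test,
\begin{equation}\label{Lp}
\|B^ke^{-zB}\|_{L_p\to L_p}\le N|z|^{-k}e^{-|z|},\qquad1\le p\le\infty .
\end{equation}
For $1<p<\infty$, strong continuity and holomorphy on $L_p$ follow from those on $L_2$ by interpolation. This proves (i).

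For $s<t$ we have $|\arg z(t,s)|\le\phi$, and $|z(t,s)|$ is comparable to $t-s$. For $\delta>0$ define
$$
\cG_\delta f(t)=\int_{-\infty}^tBe^{-(z(t,s)+\delta)B}f(s)\,ds .
$$
By \eqref{Lp}, $\cG_\delta$ is bounded on every $L_p(\R\times\Omega)$. We estimate it with constants independent of $\delta$, following the scheme of \cite[Sections 3 and 4]{KKL}.

\medskip
{\bf Part I. The $L_2$ estimate.} As $B$ is injective and $m$-accretive, it satisfies quadratic estimates \cite{Mc}. That is, with $\Phi_r=rBe^{-rB}$, each of the integrals
$$
\int_0^\infty\|\Phi_rh\|^2\frac{dr}r,\qquad\int_0^\infty\|\Phi_r^2h\|^2\frac{dr}r
$$
is comparable to $\|h\|^2$. By \eqref{Lp},
$$
\|\Phi_rBe^{-(z(t,s)+\delta)B}\|_{L_2\to L_2}\le NH(t-s,r),\qquad H(\tau,r):=\frac r{(r+\tau)^2},
$$
and $\int_0^\infty H(\tau,r)\,d\tau=1$. Hence
$$
\|\Phi_r^2\cG_\delta f(t)\|\le N\int_{-\infty}^tH(t-s,r)\|\Phi_rf(s)\|\,ds .
$$
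We apply Young's inequality in $t$ and integrate with respect to $dr/r$. The result is $\|\cG_\delta f\|_{L_2(\R^{d+1})}\le N\|f\|_{L_2(\R^{d+1})}$.

\medskip
{\bf Part II. The BMO estimate.} Let $\mathcal K(t,s,x,y)=G^{(1)}_{z(t,s)+\delta}(x,y)$, and note that $\partial_t\mathcal K=-c(t)G^{(2)}_{z(t,s)+\delta}$. Integrating \eqref{G1} and \eqref{G2} in $s$, we find that for $t_1<\tilde t\le t$ and $r>0$,
\begin{align}
\int_{t_1}^t\int_{|x-y|\ge r}|\mathcal K(t,s,x,y)|\,dy\,ds&\le N\Big(\frac{t-t_1}{r^\gamma}\Big)^{1/4},\label{H1}\\
\int_{-\infty}^{t_1}\int|\mathcal K(t,s,x,y)-\mathcal K(\tilde t,s,x,y)|\,dy\,ds&\le N\frac{t-\tilde t}{\tilde t-t_1},\label{H2}\\
\int_{-\infty}^{t_1}\int|\mathcal K(t,s,x,y)-\mathcal K(t,s,\tilde x,y)|\,dy\,ds&\le N\Big(\frac{|x-\tilde x|}{(t-t_1)^{1/\gamma}}\Big)^{\kappa'}.\label{H3}
\end{align}
These are the three conditions of \cite[Assumption 2.2]{KKL}, for a kernel which is not a convolution in space.

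Let $|f|\le1$, $Q=Q_r(t_0,x_0)$ and $t_1=t_0-(2r)^\gamma$. On $Q$ only the values of $f$ at times $s<t_0+r^\gamma$ matter. We split this part of $f$ as $f_1+f_2+f_3$, supported respectively in
$$
Q_{2r}(t_0,x_0),\qquad\{s>t_1,\ |y-x_0|\ge2r\},\qquad\{s\le t_1\}.
$$
By Part I and H\"older's inequality, the mean of $|\cG_\delta f_1|$ over $Q$ is at most $N$. By \eqref{H1}, $|\cG_\delta f_2|\le N$ on $Q$. On $Q$ we have $t-t_1\ge(2^\gamma-1)r^\gamma$, so by \eqref{H2} and \eqref{H3} the oscillation of $\cG_\delta f_3$ over $Q$ is at most $N$. Therefore
\begin{equation}\label{bmo}
\|\cG_\delta f\|_{BMO(\R^{d+1})}\le N\|f\|_{L_\infty}.
\end{equation}

\medskip
{\bf Part III. Mixed norms and solvability.} Let $h^\sharp$ be the sharp function of $h$ with respect to the cylinders $Q_r$. By Part I, the maximal theorem and \eqref{bmo}, the sublinear map $f\mapsto(\cG_\delta f)^\sharp$ is bounded on $L_2$ and on $L_\infty$. By Marcinkiewicz's theorem it is bounded on $L_p$ for $2\le p<\infty$. The Fefferman--Stein theorem states that $\|h\|_{L_p}\le N\|h^\sharp\|_{L_p}$ for $h\in L_p$; see \cite[Section 2]{DK} for spaces of homogeneous type. So $\cG_\delta$ is bounded on $L_p(\R\times\Omega)$ uniformly in $\delta$. After reversing time, the adjoint of $\cG_\delta$ is the operator of the same form built from $A^*$ and $\overline{c(-t)}$. This gives the bound for $1<p<2$.

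Now regard $\cG_\delta$ as an operator on $L_p(\R;L_p(\Omega))$. By \eqref{Lp}, its operator-valued kernel has norm at most $N|t-s|^{-1}$. Off the diagonal, its derivatives in $t$ and in $s$ have norm at most $N|t-s|^{-2}$. A bounded operator with such a kernel is bounded on $L_q(\R,w\,dt;L_p(\Omega))$ for all $q\in(1,\infty)$ and $w\in A_q$ \cite{RRT}.

Let $f$ belong to this space, and put $u(t)=\int_{-\infty}^te^{-z(t,s)B}f(s)\,ds$. By \eqref{Lp} and the weighted maximal theorem, $u$ belongs to the same space. The function $u_\delta=e^{-\delta B}u$ satisfies
$$
Bu_\delta=\cG_\delta f,\qquad\partial_tu_\delta+c(t)Bu_\delta=e^{-\delta B}f .
$$
By Fatou's lemma, $\liminf_{\delta\to0}\|Bu_\delta(t)\|_{L_p}<\infty$ for almost every $t$. Since $L_p$ is reflexive and $B$ is closed in it, $u(t)\in D(A_{\Omega,p})$ for such $t$, and the norm of $Bu$ is bounded by $N$ times that of $f$. Consequently $Bu_\delta\to Bu$ and $u_t+c(t)Bu=f$. With $p=q=2$ and $w=1$, this convergence and \eqref{bmo} prove (ii).

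To obtain (iii), apply the above to $e^{-\lambda z(t,0)}f(t)I_{(0,T)}(t)$ and multiply the resulting solution by $e^{\lambda z(t,0)}$. If $u$ is a solution with $f=0$, then $s\mapsto e^{-z(t,s)A_{\Omega,p}}u(s)$ has zero derivative on $(0,t)$, and so $u(t)=0$. \qed

\section{Proof of Theorem \ref{thm hk}}\label{sec hk}

The estimate \eqref{KL2} gives decay of order $\sigma=(d+\gamma)/2$ in each variable. We double this order by a commutator identity.

First let $|z|\le1$. By rescaling we may assume that $|z|=1$. Fix $x,y\in\Omega$ and unit vectors $e,e'\in\C^m$, and put $D=|x-y|$. For $0<s<1$ define
$$
u(s)=K_{sz}(\cdot,y)e,\qquad v(s)=K_{(1-s)z}(x,\cdot)^*e'.
$$
By the semigroup property, $u(s)\in D(A_\Omega)$, $v(s)\in D(A^*_\Omega)$, and
$$
u'=-zA_\Omega u,\qquad v'=\bar zA_\Omega^*v,\qquad(u(s),v(s))=K_z(x,y)e\cdot\overline{e'} .
$$
If $D\le16$, the theorem follows from \eqref{KL2} with $s=1/2$. So let $D>16$.

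Choose smooth cutoff functions $\eta,\chi_x,\chi_y$ with values in $[0,1]$ and with $j$-th derivatives bounded by $N_jD^{-j}$. We require that $\eta=1$ on $B_{D/4}(x)$ and $\operatorname{supp}\eta\subset B_{D/2}(x)$. We also require that $\chi_x=1$ on $B_{D/16}(x)$ and $\operatorname{supp}\chi_x\subset B_{D/8}(x)$, and the same for $\chi_y$ around $y$. Set
$$
u_0=\chi_yu,\qquad u_1=u-u_0,\qquad v_0=\chi_xv,\qquad v_1=v-v_0 .
$$

{\bf Step 1.} We claim that
\begin{equation}\label{uv}
\begin{aligned}
\|u(s)\|_{L_1}+D^\sigma\|u_1(s)\|_{H^a}&\le Ns^{-\kappa/\gamma}\omega_1(y),\\
\|v(s)\|_{L_1}+D^\sigma\|v_1(s)\|_{H^a}&\le N(1-s)^{-\kappa/\gamma}\omega_1(x).
\end{aligned}
\end{equation}
By symmetry it suffices to consider $u$. Let $r=s^{1/\gamma}$, so that $\omega_r(y)\le s^{-\kappa/\gamma}\omega_1(y)$. The $L_1$ bound follows from \eqref{KL2} and the Cauchy--Schwarz inequality.

Put $U=u(s,y+r\,\cdot)$ and $L=D/r$. We apply \eqref{cacc} with the weight $W_L\le\rho^{-1}$ to the rescaled operator. By \eqref{KL2} with $k=0,1$,
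$$
\|W_LU\|_{H^a}\le Nr^{-d}\omega_r(y).
$$
The function $(1-\chi_y(y+r\,\cdot))/W_L$ vanishes in $B_{L/16}$, so it and each of its derivatives are bounded by $NL^{-\sigma}$. Scaling back and using $\sigma=d/2+a$, we obtain
$$
\|u_1\|_{H^a}\le Nr^{d/2-a}L^{-\sigma}r^{-d}\omega_r(y)=ND^{-\sigma}\omega_r(y).
$$

{\bf Step 2.} Since $\eta u$ and $\eta v$ belong to $V$,
$$
\frac d{ds}(\eta u,v)=z\big[(A(\eta u),v)-(Au,\eta v)\big]=z([A,\eta]u,v).
$$
By \eqref{KL2}, $\|\eta u(s)\|\le Ns^{1/2}$ and $\|(1-\eta)v(s)\|\le N(1-s)^{1/2}$. Hence $(\eta u,v)$ tends to $0$ as $s\to0$, and to $K_z(x,y)e\cdot\overline{e'}$ as $s\to1$. Therefore
\begin{equation}\label{duhamel}
K_z(x,y)e\cdot\overline{e'}=z\int_0^1([A,\eta]u(s),v(s))\,ds .
\end{equation}
As $\eta u_0=0$ and $\eta v_0=v_0$, we have
$$
([A,\eta]u,v)=-(Au_0,\eta v)+\big(A((\eta-1)u_1),v_0\big)+([A,\eta]u_1,v_1).
$$
In each of the first two terms, the supports of the two functions are at least $D/8$ apart. By Lemma \ref{lem conj}(i), these terms are bounded by $ND^{-d-\gamma}\|u\|_{L_1}\|v\|_{L_1}$. The third term is bounded by $N\|u_1\|_{H^a}\|v_1\|_{H^a}$. Since $2\sigma=d+\gamma$ and $\kappa<\gamma$, \eqref{uv} and \eqref{duhamel} yield
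$$
|K_z(x,y)|\le N\frac{\omega_1(x)\omega_1(y)}{D^{d+\gamma}}\int_0^1\big(s(1-s)\big)^{-\kappa/\gamma}ds\le N\frac{\omega_1(x)\omega_1(y)}{D^{d+\gamma}} .
$$
This is the theorem for $|z|\le1$.

{\bf Step 3.} If $|z|>1$, write $z=jz_0$ with an integer $j$ and $1/2<|z_0|\le1$. The semigroup property and the inequality $\rho^2*\rho^2\le N\rho^2$ give
$$
|K_z(x,y)|\le N^j\omega_1(x)\omega_1(y)\rho(x-y)^2 .
$$
Passing from the scale $1$ to the scale $|z|^{1/\gamma}$ costs only a power of $|z|$, which is absorbed in $e^{N|z|}$. \qed

\begin{remark}
For scalar operators and $c\equiv1$, maximal regularity can also be derived from Poisson bounds by the method of Hieber and Pr\"uss \cite{HP}. Section \ref{sec mr} does not use Theorem \ref{thm hk}.
\end{remark}

\section{Applications}\label{sec appl}

We begin with the fractional Laplacian $A=(-\Delta)^s$ of any order $s>0$. Suppose that $\Omega$ is bounded and smooth, and let $H_p^{s(2s)}(\overline\Omega)$ be H\"ormander's transmission space. By Grubb's elliptic theory \cite{G15,G14}, every $u\in D(A_\Omega)$ with $A_\Omega u\in L_p(\Omega)$, $1<p<\infty$, satisfies
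\begin{equation}\label{grubb}
\|u\|_{H_p^{s(2s)}(\overline\Omega)}\le N\|A_\Omega u\|_{L_p(\Omega)}.
\end{equation}

\begin{corollary}
Let $s>0$ and $A=(-\Delta)^s$, and let $\Omega$ be a bounded $C^1$ domain. Let $c(t)$ be measurable with $\Re c\ge\nu$ and $|c|\le\nu^{-1}$. Then Theorem \ref{thm mr} applies, and \eqref{intro hk} holds with $\gamma=2s$ for every $\kappa\in(0,s)$. If $\Omega$ is smooth, the solution in Theorem \ref{thm mr}(iii) satisfies
$$
\|u_t\|_{\mathbb L}+\|u\|_{L_q((0,T),w\,dt;H_p^{s(2s)}(\overline\Omega))}\le N\|f\|_{\mathbb L}.
$$
\end{corollary}

\begin{proof}
Assumption \ref{as symbol} holds with $\theta=0$, and $|\arg c|\le\arccos\nu^2<\pi/2$. For large $\lambda$ the set $(\lambda+A_\Omega)^{-1}(L_2\cap L_p)$ is a core for $A_{\Omega,p}$. Hence \eqref{grubb} extends to $D(A_{\Omega,p})$.
\end{proof}

\begin{corollary}
In a bounded $C^1$ domain, Theorems \ref{thm mr} and \ref{thm hk} apply to the following operators. All coefficients are assumed to be smooth and bounded, with bounded derivatives.

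(i) For any $\gamma>0$, the fractional Lam\'e system with symbol
$$
|\xi|^\gamma\big(\mu_1(x)I+\mu_2(x)\,\xi\otimes\xi/|\xi|^2\big),\qquad\mu_1\ge\nu,\quad\mu_1+\mu_2\ge\nu .
$$

(ii) For $\gamma\ge1$, any system whose symbol is smooth and homogeneous of degree $\gamma$ in $\xi\neq0$ and satisfies $\psi+\psi^*\ge\nu|\xi|^\gamma I$.

(iii) For $0<\gamma<1$, the operator
$$
Au(x)=\int_{\R^d}\big(u(x)-u(x+y)\big)\frac{\mu(x,y/|y|)}{|y|^{d+\gamma}}\,dy,\qquad\mu\ge\nu,
$$
with no symmetry condition on $\mu$.
\end{corollary}

\begin{proof}
In (i) the symbol is positive definite, so $\theta=0$. In (ii) the numerical range lies in a sector with $\theta<\pi/2\le\pi\gamma/2$. In (iii) the symbol is smooth and homogeneous in $\xi\ne0$, and it equals
$$
\frac{\Gamma(1-\gamma)}\gamma\int_{|e|=1}(-i\xi\cdot e)^\gamma\mu(x,e)\,de=P_+e^{-i\pi\gamma/2}+P_-e^{i\pi\gamma/2}.
$$
Here $P_\pm$ are positive and comparable to $|\xi|^\gamma$. Thus the argument of the symbol is bounded by some $\theta<\pi\gamma/2$.
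\end{proof}

Finally we show that the angle in \eqref{intro sector} is optimal for $\gamma<1$. On the whole line the next symbol is covered by \cite{KKL} for every $p\in(1,\infty)$, so the failure is caused by the boundary.

\begin{prop}
Let $0<\gamma<1$ and $\pi\gamma/2<\theta<\pi/2$, and put $\kappa_0=\gamma/2-\theta/\pi<0$. Let $d=m=1$, $\Omega=(0,1)$ and $\psi(\xi)=|\xi|^\gamma e^{-i\theta\operatorname{sgn}\xi}$. Then for every $p>1/|\kappa_0|$,
$$
\sup_{0<t\le1}\|e^{-tA_\Omega}\|_{L_p\to L_p}=\infty .
$$
\end{prop}

\begin{proof}
We have $\psi=(i\xi)^{\kappa_0}(-i\xi)^{\gamma-\kappa_0}$. The Fourier transform of $h=x_+^{\kappa_0}$ is $\Gamma(\kappa_0+1)(i\xi)^{-\kappa_0-1}$, so
$$
\psi\hat h=-\Gamma(\kappa_0+1)(-i\xi)^{\gamma-\kappa_0-1}.
$$
This is the Fourier transform of a distribution supported in $(-\infty,0]$.

Take $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$, and let $u=\chi h$. Then $|\hat u|\le N\jb{\xi}^{-\kappa_0-1}$. Since $a<\kappa_0+1/2$, we get $u\in H^a$, and hence $u\in V$. On $\Omega$ we have $Au=-A((1-\chi)h)$. This function is bounded, because the Fourier transform of $(1-\chi)h$ is integrable near $0$ and rapidly decreasing. Thus $u\in D(A_\Omega)$ and $A_\Omega u\in L_\infty$, while $u\notin L_{1/|\kappa_0|}$.

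Suppose that the supremum is finite. Then $(\lambda+A_\Omega)^{-1}$ is bounded on $L_p$ for large $\lambda$. It also maps $L_2$ into $H^a\subset L_{2/(1-\gamma)}$, and $2/(1-\gamma)<1/|\kappa_0|<p$. By the Riesz--Thorin theorem it maps $L_r$ into $L_{\tilde r}$ for $2\le r<p$, where
$$
1/\tilde r-1/p=b\,(1/r-1/p)
$$
with a fixed $b\in(0,1)$. Iterating the identity $u=(\lambda+A_\Omega)^{-1}(\lambda u+A_\Omega u)$, we find that $u\in L_r$ for all $r<p$. For $r=1/|\kappa_0|$ this is a contradiction.
\end{proof}

\end{document}
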